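# Optimal Rates for Estimating Equilibria of Large Aggregative Games with Few Populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium of an $N$-player aggregative game with coupling constraints can be estimated from an auxiliary game with $p$ populations. The known error bound is informative only if the players form $p$ nearly homogeneous groups. We remove this requirement. For aggregatively strongly monotone games with actions in $\mathbb R^T$, $T\ge2$, we select $p$ weighted players whose game has error $O(p^{-1/4-3/(4T)}\sqrt{\log p}+N^{-1/2})$. One selection works for all monotone tariffs and all coupling constraints with a Slater margin. The rate in $p$ is optimal among such selections, up to the factor $\sqrt{\log p}$. For congestion games with strongly concave utilities, the optimal rate is exactly $p^{-1/4-1/T}$.

## I. Introduction

*a) Motivation.* In an aggregative game, players interact through their average action. The operator of a power grid or a road network needs the equilibrium of such a game for many tariffs and capacities, and the players number in the thousands. It is therefore useful to replace the game, once and for all, by one with $p\ll N$ populations.

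Jacquot, Wan, Beaude and Oudjane [1] do this by clustering. Their main result [1, Thm. 2 and Cor. 1] bounds the error on the average action by $O(\sqrt K+N^{-1/2})$, where $K$ measures the spread of action sets and subgradients within clusters. For players spread over $D$ parameters, a covering argument gives only $K=O(p^{-1/D})$. For nonsmooth costs, $K$ may stay bounded below for every $p<N$ (Example 2). We ask what $p$ populations can achieve when the players are arbitrary.

*b) Related works.* Paccagnan et al. [2] compare Nash and Wardrop equilibria without reducing the dimension. Representative agents are used in [3] for games with infinitely many types, in [4] for mean-field games and in [5] for markets. There, as in [1], the error depends on how closely agents resemble their representatives. To our knowledge, [1] gives the best bound available in our setting, and no lower bound is known.

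Our selection method comes from discrepancy theory. Matoušek [6] and Siegel [7] approximate zonoids in $\mathbb R^{T+1}$ by sums of $p$ segments with error $O(p^{-1/2-3/(2T)})$, which is optimal by [8]. We borrow their scheme of repeated partial colorings, applied to remainders of size $h$ uniformly and $h^2$ on average, and we use the coloring lemma of Lovett and Meka [9]. The new task is to obtain such remainders from the monotonicity of a game. For this we use Minty's parametrization [10] and the Shapley–Folkman lemma [11], which was applied to nonconvex aggregative games in [12]. Hadamard matrices enter our lower bounds as they do in [13].

*c) Main contributions.*

- We obtain the rate $p^{-1/4-3/(4T)}\sqrt{\log p}$, assuming no homogeneity, no smoothness and no interior for the action sets (Thm. 1(a)).
- When good clusters exist, we gain a factor $(\log N/p)^{1/4}$ over the term $\sqrt K$ of [1], using a constant multiple of their number of populations (Thm. 1(b)).
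- We obtain the rate $p^{-1/4-1/T}$ for strongly concave congestion games (Thm. 1(c)).
- We prove that both exponents are optimal (Thm. 2). In particular, uniform sampling, which gives $(\log p/p)^{1/4}$ (Thm. 1(d)), is nearly optimal for large $T$.

*d) Structure.* Sec. II sets up the model. Sec. III proves the upper and lower bounds. Sec. IV applies them to demand response. Technical lemmas are proved in the appendices.

## II. Aggregative Games and Reduced Games

### A. Model and equilibria

Fix $T\ge2$. Let $B_r$ be the closed Euclidean ball of radius $r$ centered at $0$. Write $\mathbb E a_n=\frac1N\sum_na_n$ and $\bar x=\mathbb Ex_n$. Player $n$ has an action set $\mathcal X_n\subset\mathbb R^T$ and a cost $f_n(x_n,X)$, where $X$ is the average action. Put
$$\mathcal X=\prod_n\mathcal X_n,\qquad \bar{\mathcal X}=\{\bar x:x\in\mathcal X\},\qquad \mathcal X_0=\operatorname{conv}\bigcup_n\mathcal X_n .$$

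**Assumption 1.** There are $R,L,r,\beta>0$ and $\alpha\ge0$ such that, with $\mathcal M=\mathcal X_0+B_r$:

i) each $\mathcal X_n$ is a nonempty compact convex subset of $B_R$;

ii) on a neighborhood of $\mathcal M^2$, each $f_n$ is convex in its first variable and $L$-Lipschitz in each variable;

iii) for all $x,x'\in\mathcal M^N$, $g_n\in\partial_1f_n(x_n,\bar x)$ and $g'_n\in\partial_1f_n(x'_n,\bar x')$,
$$\mathbb E\langle g_n-g_n',x_n-x_n'\rangle\ge\beta|\bar x-\bar x'|^2+\alpha\,\mathbb E|x_n-x_n'|^2 .$$

With $\alpha=0$, iii) is the aggregative strong monotonicity of [1]. Strong monotonicity implies iii) with $\alpha>0$. We impose iii) on the enlarged set $\mathcal M^N$. The proof in [1] also uses monotonicity outside $\mathcal X$.

The constants $C$ and $p_0$ depend only on $T,R,L,r,\alpha,\beta$, and may change between occurrences.

**Example 1.** A *congestion game* has costs $f_n(x,X)=\langle c_0(X),x\rangle-u_n(x)$ with $|c_0|\le L$. We call it *strongly concave* if $\alpha>0$ and each $u_n$ is $\alpha$-strongly concave.

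**Definition 1.** An *environment* $(c,A)$ consists of a monotone $L$-Lipschitz tariff $c:\mathcal X_0\to B_L$ and a closed convex set $A$ with $B_r\subset\bar{\mathcal X}-A$. The costs become $f_n^c(x,X)=f_n(x,X)+\langle c(X),x\rangle$, and the average action must lie in $A$.

The condition on $A$ holds, for instance, if $A$ contains a ball of radius $r$ centered in $\bar{\mathcal X}$.

**Definition 2.** A profile $\hat x\in\mathcal X$ with average $\hat X\in A$ is a *variational Nash equilibrium* (VNE) if it minimizes
$$\sum_nf_n^c\big(y_n,\hat X+(y_n-\hat x_n)/N\big)$$
over $y\in\mathcal X$ with $\bar y\in A$. As in [1], each summand is assumed convex in $y_n$ whenever VNEs are considered.

**Definition 3.** For a probability vector $w\in\mathbb R^N$, the *reduced game* $\mathcal G^w(c,A)$ has a population of mass $w_n$, with the data of player $n$, for each $w_n>0$. A profile $\tilde x$ with $\tilde X=\sum w_n\tilde x_n\in A$ is a *symmetric variational Wardrop equilibrium* (SVWE) if it minimizes $\sum w_nf_n^c(y_n,\tilde X)$ subject to $y_n\in\mathcal X_n$ and $\sum w_ny_n\in A$.

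An *equilibrium of the full game* means a VNE, or an SVWE for the weights $1/N$. We write $\mathcal X^w=\sum w_n\mathcal X_n$ and $\Delta_w(\phi)=\sum_n(w_n-1/N)\phi_n$.

**Remark 1.** Our populations are copies of actual players, chosen before the environment is known. Some restriction of this kind is needed. A single population whose cost is the infimal convolution of all the costs is exact, but it merely hides the $N$ players. For one known equilibrium, $T+1$ weighted players are exact by Carathéodory's theorem.

A *classification*, as in [1], is a partition of the players into clusters $\mathcal N_i$. Each cluster has a compact convex set $\mathcal X_i\subset\mathcal X_0$ and a cost $f_i$ convex in its first variable. Its spread is $K=\bar\delta+\bar d$, where $d_H$ is the Hausdorff distance and
$$\bar\delta=\max_{i,\,n\in\mathcal N_i}d_H(\mathcal X_n,\mathcal X_i),\qquad \bar d=\max_{i,\,n\in\mathcal N_i}\ \sup_{x\in\mathcal X_i,\,X\in\mathcal X_0}d_H\big(\partial_1f_n(x,X),\partial_1f_i(x,X)\big).$$

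**Example 2.** Let $\mathcal X_n=[0,1]^T$ and $f_n(x,X)=|x_1-a_n|+\langle X,x\rangle$, with distinct $a_n\in[\frac13,\frac23]$. Suppose a cluster contains two players. Then either $\bar\delta\ge\frac13$, or its action set contains a point between their kinks and $\bar d\ge1$. Thus $K\ge\frac13$ for every classification with fewer than $N$ clusters.

### B. Prices and regrets

For $X\in\mathcal X_0$ and $\pi\in\mathbb R^T$, define
$$V_n(X,\pi)=\min_{x\in\mathcal X_n}\{f_n(x,X)+\langle\pi,x-X\rangle\},$$
$$\operatorname{reg}_n(x;X,\pi)=f_n(x,X)+\langle\pi,x-X\rangle-V_n(X,\pi).$$
The function $V_n$ is $C$-Lipschitz for $|\pi|\le C$. Actions with zero regret are *best responses* to $(X,\pi)$. We denote the normal cone of $A$ by $N_A$.

**Lemma 1.** There is a constant $\Lambda\in[1,C]$ such that, in every environment:

i) If $B_{r/2}\subset\mathcal X^w-A$, then $\mathcal G^w(c,A)$ has an SVWE. Every SVWE has a *price* $\tilde\pi\in c(\tilde X)+N_A(\tilde X)$ at which its regrets vanish. Any such price lies in $B_\Lambda$ and maximizes $\sum w_nV_n(\tilde X,\cdot)$.

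ii) Every equilibrium of the full game has a price $\hat\pi\in c(\hat X)+N_A(\hat X)$ in $B_\Lambda$ at which its regrets are at most $C/N$.

*Proof.* i) For existence, apply Kakutani's theorem to the map sending $X$ to the weighted averages of the minimizers in Def. 3, with $X$ in place of $\tilde X$.

Since $0$ is interior to $\mathcal X^w-A$, convex duality gives $\lambda\in N_A(\tilde X)$ such that each $\tilde x_n$ minimizes $f^c_n(\cdot,\tilde X)+\langle\lambda,\cdot\rangle$ on $\mathcal X_n$. If $\lambda\ne0$, choose $y\in\mathcal X$ and $a\in A$ with $a-\sum w_ny_n=r\lambda/(2|\lambda|)$. Then
$$\tfrac r2|\lambda|\le\sum w_n\langle\lambda,\tilde x_n-y_n\rangle\le\sum w_n\big[f^c_n(y_n,\tilde X)-f^c_n(\tilde x_n,\tilde X)\big]\le C.$$
Set $\tilde\pi=c(\tilde X)+\lambda$. For every $\pi$ we have $\sum w_nV_n(\tilde X,\pi)\le\sum w_nf_n(\tilde x_n,\tilde X)$, with equality at $\tilde\pi$.

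ii) The same argument applies to the convex program of Def. 2, whose summands differ from $f_n^c(y_n,\hat X)$ by at most $C/N$. ∎

A *$\gamma$-state* is a triple $(x,X,\pi)\in\mathcal X\times\mathcal X_0\times B_{2\Lambda}$ with
$$|\bar x-X|\le\gamma,\qquad \mathbb E\operatorname{reg}_n(x_n;X,\pi)\le\gamma .$$

## III. Approximating VNEs with Few Populations

### A. Regularity from monotonicity

We have not assumed that subgradients depend continuously on $X$. The next two lemmas, proved in Appendix A, show that monotonicity supplies enough regularity.

**Lemma 2.** Let $(x,X,\pi)$ and $(x',X',\pi')$ be $\gamma$-states. Then:

i) $\langle\pi-\pi',X-X'\rangle+\frac\beta2|X-X'|^2+\frac\alpha2\mathbb E|x_n-x_n'|^2\le C(\gamma+1/N)$;

ii) $\alpha\,\mathbb E|x_n-x_n^\sharp|^2\le C(\gamma+1/N)$ for any best responses $x^\sharp_n$ to $(X,\pi)$.

**Lemma 3.** Let $X,X'\in\mathcal X_0$ satisfy $|X-X'|\le h$, where $N^{-1/2}\le h\le C$. There is $\mu\in B_{Ch}$ such that, for all $x\in\mathcal X$ and $\pi\in B_{2\Lambda}$,
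$$\mathbb E\operatorname{reg}_n(x_n;X',\pi+\mu)\le2\,\mathbb E\operatorname{reg}_n(x_n;X,\pi)+Ch^2\log(2+1/h).$$

### B. Selection of populations

The weights come from the following lemma, proved in Appendix B.

**Lemma 4.** i) Let $w$ be a probability vector with $s$ nonzero entries. Let countably many vectors $\theta^j\in\mathbb R^N$ have thresholds $\tau_j\ge0$ with $1+\sum_je^{-\tau_j^2/16}\le s/32$. Then there is a probability vector $w'$ with at most $7s/8$ nonzero entries such that
$$\Big|\sum_n(w_n'-w_n)\theta^j_n\Big|\le\tau_j\Big(\frac2s\sum_nw_n(\theta_n^j)^2\Big)^{1/2}\quad\text{for all }j.$$

ii) Let $p\ge128$, let $W\subset\mathbb R^N$ be a subspace of dimension at most $p/64$, and let $\theta^1,\dots,\theta^J\in\mathbb R^N$. Put $\ell=\log(2J)$. There is a probability vector $w$ with at most $p$ nonzero entries such that $\Delta_w$ vanishes on $W$ and, for all $j$,
$$|\Delta_w(\theta^j)|\le C\sqrt{\|\theta^j\|_\infty\,\mathbb E|\theta^j_n|\,\ell/p}+C\|\theta^j\|_\infty\,\ell/p .$$

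**Theorem 1 (Upper bounds).** Let Assumption 1 hold and let $p_0\le p<N$. In each case below there is a probability vector $w$, with at most $p$ nonzero entries, that has the following property. In every environment, $\mathcal G^w(c,A)$ has an SVWE. Moreover, every SVWE and every equilibrium $\hat x$ of the full game satisfy
$$|\tilde X-\hat X|^2+\alpha\,\mathbb E|x^\sharp_n-\hat x_n|^2\le C\Big(\Gamma+\frac1N\Big),\tag{1}$$
where $x_n^\sharp$ is any best response of player $n$ to $(\tilde X,\tilde\pi)$.

(a) For every game, $\Gamma=p^{-1/2-3/(2T)}\log p$.

(b) Given a classification with at most $p/100$ clusters and spread $K$, $\Gamma=K\min\{1,\sqrt{\log N/p}\}$.

(c) For a strongly concave congestion game, $\Gamma=p^{-1/2-2/T}$.

(d) If $w$ is the empirical measure of $p$ independent uniform draws of a player, the property holds with $\Gamma=\sqrt{\log p/p}$, with probability at least $1-1/p$.

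*Proof.* **Step 1: a gap function.** For $z=(X,\pi)\in\mathcal X_0\times B_\Lambda$, let
$$G(z)=\max_{|\pi'|\le2\Lambda}\mathbb E\big[V_n(X,\pi')-V_n(X,\pi)\big].$$
Fix a saddle point $(x,\pi')$ of $\mathbb Ef_n(x_n,X)+\langle\pi',\bar x-X\rangle$ on $\mathcal X\times B_{2\Lambda}$. Then $\pi'$ attains the maximum, $x$ has zero regret at $(X,\pi')$, and $\langle\pi',\bar x-X\rangle=2\Lambda|\bar x-X|$. Hence
$$G(z)=\mathbb E\operatorname{reg}_n(x_n;X,\pi)+\langle\pi'-\pi,\bar x-X\rangle\ge\mathbb E\operatorname{reg}_n(x_n;X,\pi)+\Lambda|\bar x-X|.$$
So $(x,X,\pi)$ and $(x,X,\pi')$ are both $G(z)$-states. Define
$$\phi^z_n=V_n(X,\pi')-V_n(X,\pi),\qquad\text{so that }\ \mathbb E\phi^z_n=G(z).$$

Now let $\tilde z=(\tilde X,\tilde\pi)$ come from an SVWE. Since $c+N_A$ is monotone, $\langle\tilde\pi-\hat\pi,\tilde X-\hat X\rangle\ge0$. Lemmas 1 and 2 then give (1) with $\Gamma=G(\tilde z)$. It remains to bound $G(\tilde z)$.

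**Step 2: finitely many tests.** Choose at most $C$ profiles whose averages form an $r/4$-net of $\bar{\mathcal X}$, and call them *anchors*. Suppose that $|\Delta_w(y)|\le r/4$ for every anchor $y$. Then $\bar{\mathcal X}\subset\mathcal X^w+B_{r/2}$. Comparing support functions gives $B_{r/2}\subset\mathcal X^w-A$ in every environment, so Lemma 1 applies. In cases (a)–(c) we make $\Delta_w$ vanish on the coordinates of the anchors.

Let $\mathcal Z$ be an $\eta$-net of $\mathcal X_0\times B_\Lambda$ with at most $(C/\eta)^{2T}$ points, and let $z\in\mathcal Z$ be nearest to $\tilde z$. Since $\tilde\pi$ maximizes $\sum w_nV_n(\tilde X,\cdot)$, the Lipschitz bound gives $\sum w_n\phi_n^z\le C\eta$. Therefore
$$G(\tilde z)\le G(z)+C\eta,\qquad G(z)\le|\Delta_w(\phi^z)|+C\eta.\tag{2}$$

**Case (d).** Take $\eta=1/p$. Apply Hoeffding's inequality and a union bound to the anchors and to the bounded vectors $\phi^z$, and use (2).

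**Case (b).** Take $\eta=1/N$, and define $V_i$ from $(\mathcal X_i,f_i)$ as $V_n$ was defined. For $n\in\mathcal N_i$, the function $f_n(\cdot,X)-f_i(\cdot,X)$ is $\bar d$-Lipschitz on $\mathcal X_i$. Replacing $\mathcal X_n$ by $\mathcal X_i$ changes $V_n$ by at most $C\bar\delta$. Thus $V_n(X,\pi)-V_i(X,\pi)$ is within $CK$ of a function of $n$ and $X$ alone.

It follows that $\phi^z$ is the sum of a vector constant on clusters and a vector $\theta^z$ with $\|\theta^z\|_\infty\le CK$. Apply Lemma 4 ii) to the $\theta^z$, with $W$ spanned by the cluster indicators and the anchor coordinates. Together with the trivial bound $|\Delta_w(\theta^z)|\le2\|\theta^z\|_\infty$, this proves (b).

**Case (c).** Here $V_n(X,\pi)=U_n(c_0(X)+\pi)-\langle\pi,X\rangle$, where
$$U_n(q)=\min_{x\in\mathcal X_n}\{\langle q,x\rangle-u_n(x)\}$$
has a $1/\alpha$-Lipschitz gradient. By (2) with $\eta=1/N$, it suffices to obtain $|\Delta_w(U(q))|\le Cp^{-1/2-2/T}$ for all $q\in B=B_{L+2\Lambda}$.

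Start from uniform weights. Suppose the current weights have $s>p$ nonzero entries. Let $h=C_1s^{-1/T}$, with $C_1$ so large that $B$ has $2^{-j}h$-nets $\mathcal Q_j$ satisfying $(T+1)|\mathcal Q_j|\le2^{jT}s/100$ for all $j\geq0$. Apply Lemma 4 i) with the following thresholds:

- $0$ for the anchor coordinates, and for $U_n(q)$ and the coordinates of $\nabla U_n(q)$ with $q\in\mathcal Q_0$;
- $4\sqrt{2jT}$ for the coordinates of $\nabla U_n(q)-\nabla U_n(q^-)$, where $q\in\mathcal Q_j$, $j\ge1$, and $q^-$ is a nearest point of $\mathcal Q_{j-1}$.

The hypothesis holds because $1+C+\frac s{100}\sum_{j\ge0}(2/e^2)^{jT}\le s/32$. Summing along chains of nearest points and using continuity, $\sum w_n\nabla U_n$ changes on $B$ by at most
$$C\sum_j\sqrt j\,2^{-j}h/\sqrt s\le Ch/\sqrt s .$$
The values on $\mathcal Q_0$ are preserved, so $\sum w_nU_n$ changes by at most $Ch^2/\sqrt s\le Cs^{-1/2-2/T}$. Repeat until at most $p$ entries remain. The errors sum geometrically, which proves (c).

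**Case (a).** Take $\eta=p^{-2}$ and $h_0=C_2p^{-1/T}$, with $C_2\ge1$ to be chosen. For $p\ge p_0$ we have $N^{-1/2}\le h_0\le1$. The *scale* of $z\in\mathcal Z$ is the least $h\in\{h_0,2h_0,4h_0,\dots\}$ with $h^2\ge G(z)$.

*Claim.* For each scale $h$ there is a subspace $W_h$ of dimension at most $Ch^{-T}$ such that every $z$ of scale $h$ satisfies
$$\phi^z\in W_h+\theta^z,\qquad\|\theta^z\|_\infty\le Ch,\qquad\mathbb E|\theta^z_n|\le Ch^2\log p.\tag{3}$$
The constants do not depend on $C_2$.

To prove the claim, tile $\mathbb R^T$ by cubes of diameter $h$. In each cube meeting $\mathcal X_0$, choose a point of $\mathcal X_0$, and let $X^\circ$ be the point chosen in the cube of $X$. Let $\mu$ be given by Lemma 3 for the pair $X,X^\circ$.

By Step 1, each $z$ of scale $h$ supplies two $h^2$-states $(x,X,\pi_*)$, with $\pi_*\in\{\pi,\pi'\}$. Put $q=\pi_*+\mu$. Lemma 3 gives
$$\mathbb E\operatorname{reg}_n(x_n;X^\circ,q)\le Ch^2\log p.\tag{4}$$
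Expressing $V_n$ through the regret of $x_n$, we see that
$$\phi_n^z-\big[V_n(X^\circ,\pi'+\mu)-V_n(X^\circ,\pi+\mu)\big]-\langle\pi'-\pi,X^\circ-X\rangle$$
is a signed sum of four regrets, each of mean at most $Ch^2\log p$. It is also at most $Ch$ in absolute value, by the Lipschitz bound. We put the constant vectors in $W_h$. It then suffices to approximate each vector $(V_n(X^\circ,q))_n$ in the sense of (3).

Group the states according to the pair of cubes containing $X$ and $\pi_*$. By Lemma 2 i), any two of the states satisfy
$$|X_1-X_2|^2+|\pi_1-\pi_2|^2\le|(X_1-\pi_1)-(X_2-\pi_2)|^2+Ch^2 .$$
So the states with $X-\pi_*$ in a given cube occupy at most $C$ groups. Hence there are at most $Ch^{-T}$ nonempty groups.

In each group fix one state, with profile $x^0$ and shifted price $q^0$. Add to $W_h$ the $T$ coordinate vectors of $x^0$ and the vector $(V_n(X^\circ,q^0))_n$. Any state of the group has $|q-q^0|\le Ch$ and $|\bar x-\bar x^0|\le Ch$. Omitting the common argument $X^\circ$, we have the identities
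$$V_n(q)-V_n(q^0)-\langle q-q^0,x_n^0-X^\circ\rangle=\operatorname{reg}_n(x_n^0;q^0)-\operatorname{reg}_n(x_n^0;q),$$
$$\operatorname{reg}_n(x_n^0;q)+\operatorname{reg}_n(x_n;q^0)=\operatorname{reg}_n(x_n^0;q^0)+\operatorname{reg}_n(x_n;q)+\langle q-q^0,x_n^0-x_n\rangle .$$
The second identity and (4) give $\mathbb E\operatorname{reg}_n(x_n^0;q)\le Ch^2\log p$. So the left side of the first identity has mean absolute value at most $Ch^2\log p$. It is also bounded by $Ch$. This proves the claim.

Let $W$ be spanned by all the $W_h$ and the anchor coordinates. Its dimension is at most $Ch_0^{-T}+C$, which is at most $p/64$ when $C_2$ and then $p_0$ are large. Apply Lemma 4 ii) to the vectors $\theta^z$, with $\ell\le C\log p$. For the point $z$ in (2), of scale $h$, we obtain
$$G(z)\le Ch^{3/2}p^{-1/2}\log p .$$
If $h>h_0$, then $G(z)>h^2/4$, which forces $h\le C(\log p)^2/p$. This is impossible for $p\ge p_0$, since $T\ge2$. Hence $h=h_0$, and (a) follows from (2). ∎

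**Remark 2.** Case (b) replaces the squared error $K$ of [1] by $K\sqrt{\log N/p}$. The Slater margin takes the place of three hypotheses of [1]: the interior radius $\rho$, the inequality $\bar\delta<\rho/2$, and the condition on affine hulls. For strongly monotone games, [1] has $N^{-2}$ where (1) has $N^{-1}$, so its bound remains better when $K\ll1/N$. In case (a) with $T\ge3$, the term $1/N$ is dominated by $\Gamma$.

### C. Optimality of the rates

**Theorem 2 (Lower bounds).** For each $T\ge2$ there are values of $R,L,r,\alpha,\beta$ with the following property. For every $p$, there are games satisfying Assumption 1, with arbitrarily many players, such that for every probability vector $w$ with at most $p$ nonzero entries, some environment has an SVWE of $\mathcal G^w(c,A)$ and a VNE with

(a) $|\tilde X-\hat X|\ge C^{-1}p^{-1/4-3/(4T)}$.

For other values of the constants, the same holds within strongly concave congestion games, with

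(b) $|\tilde X-\hat X|\ge C^{-1}p^{-1/4-1/T}$.

In both cases the tariff is constant and $A$ is a half-space or $\mathbb R^T$.

In this subsection, write $x=(y,z)\in\mathbb R^{T-1}\times\mathbb R$, $X=(Y,Z)$ and $q=(q_y,q_z)$. All players have the same action set, and
$$f_n(x,X)=\varphi_n(x,X)+\beta_0\langle X,x\rangle,\qquad\beta_0\ge1.$$
We take $r=1/2$, and $L$ large enough to allow the tariffs used below.

A *site of width* $\delta\le1$ consists of $q^0\in B_C$, a vector $Y^0$ and numbers $z_n^0$ with two properties:

- the point $X^0=(Y^0,\mathbb Ez_n^0)$ satisfies $X^0+B_1\subset\bar{\mathcal X}$;
- if $|X-X^0|\le\delta$ and $|q-q^0|\le\delta$, the unique minimizer of $\varphi_n(\cdot,X)+\langle q,\cdot\rangle$ on $\mathcal X_n$ is $(Y^0-q_y+q_y^0,\ z_n^0)$.

Let $\varepsilon$ be the supremum, over the environments allowed in Thm. 2, of the distance between SVWE averages of the reduced and full games. The next lemma shows that a slightly tilted constraint turns a weighting error into its square root.

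**Lemma 5.** Let $e=\Delta_w(z^0)$ for a site of width $\delta$. If $\varepsilon\le\delta/(4\beta_0)$, then $\delta|e|\le4(1+\beta_0)\varepsilon^2$.

*Proof.* First take $A=\mathbb R^T$ and $c=q^0-\beta_0X^0$. Then $X^0$ is an SVWE average of the full game. A reduced SVWE has its average within $\varepsilon$ of $X^0$, so the site property applies to it. The last coordinate of that average exceeds the one of $X^0$ by exactly $e$. Hence $|e|\le\delta/(4\beta_0)$.

Suppose $e\ne0$, and define $s>0$ by $(1+\beta_0)s^2=|e|(\delta/2-\beta_0|e|)$. Then $s\le\delta/4$ and $(1+\beta_0)s^2\ge\delta|e|/4$. For a unit vector $\mathbf v\in\mathbb R^{T-1}$, put
$$\tilde X=X^0+(0,e),\qquad X^*=X^0+(s\mathbf v,0),\qquad q^*=q^0-\big(s\mathbf v,\tfrac\delta2\operatorname{sgn}e\big),$$
$$c=q^*-\beta_0X^*,\qquad\nu=q^0-\beta_0\tilde X-c .$$
Then
$$\langle\nu,\tilde X-X^*\rangle=-s^2+\delta|e|/2-\beta_0(s^2+e^2)=0.$$
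Take $A=\{X:\langle\nu,X-X^*\rangle\le0\}$. This gives an environment, since $X^*\in A$ and $X^*+B_{1/2}\subset\bar{\mathcal X}$. By the site property, $X^*$ is an SVWE average of the full game, with multiplier $0$. Likewise $\tilde X$ is an SVWE average of the reduced game, with multiplier $\nu\in N_A(\tilde X)$. Therefore $\varepsilon\ge s$. ∎

*Proof of Theorem 2.* Let $\kappa$ be the least power of $2$ with $m=\kappa^T\ge2p$, and put $h=1/\kappa=m^{-1/T}$. There are $m$ types of players, each repeated $N/m$ times. For each type, let $a$ be its total weight under $w$ minus $1/m$. At least $m/2$ types have zero weight, so
$$|a|^2\ge1/(2m).\tag{5}$$
Fix a smooth function $\zeta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, with $|\zeta'|\le5$.

**(a)** The types are the pairs $(b,i)$ with $0\le b<\kappa$ and $1\le i\le\kappa^{T-1}$. Let $(\sigma_{ij})$ be a Hadamard matrix of order $\kappa^{T-1}$ with $\sigma_{i1}=1$. Let $Y_j$ enumerate $h\{0,\dots,\kappa-1\}^{T-1}$, and put
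$$\psi_i(Y)=\sum_j\sigma_{ij}\,\zeta(|Y-Y_j|/h).$$
Let $\chi_b:\mathbb R\to[0,1]$ be smooth and $2/h$-Lipschitz, equal to $1$ on $[(b-1)h,(b+2)h]$ and to $0$ outside $((b-2)h,(b+3)h)$. Take the action set $[-2,2]^T$, $\beta_0=1200$, and
$$\varphi_{bi}(x,X)=\tfrac12|y|^2+\tfrac h2z^2+20\operatorname{dist}(z,[0,1])+z\big(8bh-3h\,\psi_i(Y)\chi_b(Z)\big).$$

We check Assumption 1. The function $3h\psi_i\chi_b$ is $21$-Lipschitz, so ii) holds with $L$ depending only on $T$. Given two profiles with averages $X,X'$, this function vanishes at both averages for all but a fraction $10h$ of the players. For each remaining player, $\varphi_{bi}$ contributes to the left side of iii) at least
$$h|z-z'|^2-21|X-X'|\,|z-z'|\ge-\frac{441}{4h}|X-X'|^2 .$$
Since $1200-4410/4>1$, iii) holds with $\beta=1$ and $\alpha=0$.

Each pair $(b,j)$ gives a site of width $h/4$, with $Y^0=Y_j$ and $q^0=(-Y_j,-8bh)$. Indeed, the minimizer of $\frac h2z^2+20\operatorname{dist}(z,[0,1])+tz$ is $1$ for $t\in[-20,-h]$ and $0$ for $t\in[0,20]$. Thus
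$$z^0_{b'i}=1\ \ (b'<b),\qquad z^0_{bi}=\frac{1+\sigma_{ij}}2,\qquad z^0_{b'i}=0\ \ (b'>b).$$
The average of these numbers lies in $[bh,(b+1)h]$, so $\psi_i\chi_b=\sigma_{ij}$ throughout the site, as required.

Let $e_{bj}$ be the weighting errors of these sites, and set $e_{-1,1}=0$. Then
$$e_{bj}=\tfrac12(e_{b-1,1}+e_{b1})+\tfrac12\sum_ia_{bi}\sigma_{ij}.$$
Orthogonality gives $\sum_ia_{bi}^2\le16\max e^2$ for each $b$. Summing over $b$ and using (5), we get $\max|e|\ge\sqrt{h/(32m)}$. Lemma 5 yields
$$\varepsilon\ge C^{-1}\min\{h,\ h^{3/4}m^{-1/4}\}=C^{-1}m^{-1/4-3/(4T)}.$$

**(b)** Choose a smooth radial convex function $\Omega$ on $\mathbb R^T$ that is constant on $B_{1/8}$ and equals $\frac12|\xi|^2$ outside $B_{1/4}$. For a small $\eta_0\in(0,1)$ depending only on $T$, both functions $\Omega(\xi)\pm\eta_0\xi_z\zeta(|\xi|)$ are convex. Write them as $\frac12|\xi|^2+\omega_{\pm1}(\xi)$, where $\omega_{\pm1}$ is supported in $B_{1/2}$.

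Let $(\sigma_{ik})$ be a Hadamard matrix of order $m$, and let $\xi^k$ enumerate $h\{0,\dots,\kappa-1\}^T$. For type $i$, define
$$\Phi_i(\xi)=\tfrac12|\xi|^2+\tfrac12|\xi_y|^2+h^2\sum_k\omega_{\sigma_{ik}}\big((\xi-\xi^k)/h\big).$$
This function is convex, has Hessian bounded by $C$, and is within $C$ of a fixed positive definite quadratic form. Its convex conjugate $\varphi_i$ is therefore $C^{-1}$-strongly convex and $C$-Lipschitz on $B_C$. With action set $[-4,4]^T$ and $\beta_0=1$, we obtain a strongly concave congestion game satisfying Assumption 1.

The minimizer of $\varphi_i+\langle q,\cdot\rangle$ is $\nabla\Phi_i(-q)$. For $|\xi-\xi^k|\le h/8$ we have
$$\nabla\Phi_i(\xi)=\xi^k+(\xi_y,\ \eta_0h\sigma_{ik}).$$
So $q^0=-\xi^k$ gives a site of width $h/8$, with error $e_k=\eta_0h\sum_ia_i\sigma_{ik}$. Orthogonality and (5) give $\max|e_k|\ge\eta_0h/\sqrt{2m}$. Lemma 5 yields $\varepsilon\ge C^{-1}m^{-1/4-1/T}$.

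In both constructions $m\le2^{T+1}p$. For large $N$, the summands in Def. 2 are convex, because each $f_n$ is a strongly convex function of $x$ plus a smooth term linear in $x$. A VNE then exists by Kakutani's theorem. By Lemmas 1 and 2, its average is within $CN^{-1/2}$ of any SVWE average of the full game. Taking $N$ large completes the proof. ∎

## IV. Application to Demand Response

In the charging model of [1], $T=24$. Consumer $n$ has a fixed energy need, hourly bounds on her consumption, and a cost $\omega_n|x-y_n|^2$ with $\omega_n\in[1,10]$. This is a strongly concave congestion game. Written per consumer, the block-rate price is a monotone Lipschitz tariff. Together with the capacity and ramp constraints, it forms an environment as soon as some feasible profile satisfies these constraints strictly.

Each consumer is described by $3T+2=74$ parameters, so a covering argument and the bound of [1] give only the rate $p^{-1/148}$. Thm. 1(c) gives the rate $p^{-7/24}$, whatever the number of parameters, and uniform sampling gives $(\log p/p)^{1/4}$. The action sets have empty interior and different affine hulls, which Thm. 1 allows. Each consumer recovers her own action by a best response to the reduced price.

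The same weights serve in every environment. Suppose the operator optimizes, over a family of environments, an objective that is Lipschitz in the average action. Using the reduced game then costs at most twice the Lipschitz constant times the error on that average.

These are statements about rates. Our constants may grow exponentially with $T$, and we report no numerical experiments.

## V. Conclusion

With $p$ weighted players, the optimal error for large aggregatively strongly monotone games is $p^{-1/4-3/(4T)}$, up to a factor $\sqrt{\log p}$. For strongly concave congestion games it is exactly $p^{-1/4-1/T}$. Neither result requires the players to resemble one another.

We have not removed the logarithm. For two intermediate classes, general strongly monotone games and congestion games with merely concave utilities, we show only that the optimal exponent lies between these two values. Finally, the construction in Thm. 1(a) uses $p^{O(T)}$ tests, and a practical way to attain its rate remains to be found.

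## Appendix A. Proofs of Lemmas 2 and 3

Fix $X,X'\in\mathcal X_0$ and put $d=X-X'$. Let $S_n\subset\mathbb R^{2T+1}$ be the compact set of triples
$$\big(\xi,\ \xi',\ \langle g-g',\xi-\xi'\rangle-\alpha|\xi-\xi'|^2\big),$$
where $\xi,\xi'\in\mathcal M$, $g\in\partial_1f_n(\xi,X)$ and $g'\in\partial_1f_n(\xi',X')$. Assumption 1 iii) concerns profiles whose averages are exactly $X$ and $X'$. The next lemma corrects the averages by sending a share $t$ of the population along a segment.

**Lemma 6.** Let $(\bar\xi,\bar\xi',Q)\in\frac1N\sum_n\operatorname{conv}S_n$ and $0<t<1$. Suppose that
$$P=\bar\xi+(X-\bar\xi)/t\qquad\text{and}\qquad P'=\bar\xi'+(X'-\bar\xi')/t$$
lie in $\mathcal X_0+B_{r/2}$. Then, with $v=P-P'$,
$$(1-t)Q\ge\beta|d|^2-\frac{2L}r\,t\,|v|(|v|+|d|)-\frac CN .$$

*Proof.* We first find $(P,P',q_n)\in\operatorname{conv}S_n$ with $q_n\le\frac{2L}r|v|(|v|+|d|)$. If $v=0$, take $q_n=0$. Otherwise put $u=v/|v|$, and average the triples with $\xi=P+\theta u$ and $\xi'=P'+\theta u$ over $\theta\in[-r/2,r/2]$. Integrating the derivatives of the convex functions along these segments gives
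$$q_n\le\frac{|v|}r\Big[f_n(P+\theta u,X)-f_n(P'+\theta u,X')\Big]_{\theta=-r/2}^{\theta=r/2}\le\frac{2L}r|v|(|v|+|d|).$$

By convexity, $(X,X',(1-t)Q+t\,\mathbb Eq_n)$ belongs to $\frac1N\sum\operatorname{conv}S_n$. By the Shapley–Folkman lemma [11], it is an average of points of the sets $\operatorname{conv}S_n$, all but at most $2T+1$ of which lie in $S_n$.

Since $\mathcal M$ is convex, we can replace each exceptional point by a point of $S_n$ with the same first two components. This changes the last component of the average by at most $C/N$. We now have two profiles in $\mathcal M^N$ with averages $X$ and $X'$. By Assumption 1 iii), the last component is at least $\beta|d|^2$. ∎

*Proof of Lemma 2.* i) Let $t=\min\{\frac18,\frac{\beta r}{48L}\}$ and $\tau=t\min\{1,\frac r{8R}\}$. The left side of i) is bounded, so we may assume $\gamma\le tr/4$. Take
$$\xi_n=x_n+\tau(x_n'-x_n),\qquad\xi_n'=x_n'+\tau(x_n-x_n'),$$
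with arbitrary subgradients $g_n,g_n'$. Convexity gives $\tau\langle g_n+\pi,x_n-x_n'\rangle\le\operatorname{reg}_n(x_n;X,\pi)$, and the symmetric inequality holds for $g'_n$. Hence
$$I:=\mathbb E\langle g_n-g_n',x_n-x_n'\rangle\le-\langle\pi-\pi',d\rangle+C\gamma.\tag{6}$$

We have $|X-\bar\xi|\le\gamma+2R\tau\le tr/2$, and the same bound for $|X'-\bar\xi'|$. So Lemma 6 applies, with
$$Q=(1-2\tau)\big(I-\alpha(1-2\tau)\,\mathbb E|x_n-x'_n|^2\big).$$
From $tv=d-(1-t)(1-2\tau)(\bar x-\bar x')$ we get $|v|\le3|d|+2\gamma/t$. By the choice of $t$,
$$(1-t)Q\ge\tfrac\beta2|d|^2-C(\gamma+1/N).$$
Divide by $(1-t)(1-2\tau)\in[\frac12,1]$ and use (6).

ii) Assume $\alpha>0$. Take $X'=X$, $\xi_n=(x_n+x_n^\sharp)/2$ and $\xi_n'=x_n^\sharp$. By optimality, we can choose $g_n'$ with $\langle g_n'+\pi,\xi_n-\xi'_n\rangle\ge0$. By convexity, $\langle g_n+\pi,\xi_n-\xi_n'\rangle\le\operatorname{reg}_n(x_n;X,\pi)$. Thus $Q\le\gamma-\alpha D$, where $D=\mathbb E|\xi_n-\xi_n'|^2$.

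Apply Lemma 6 with $1-t=s=\min\{\frac12,\frac r{8R},\frac{\alpha r}{8L}\}$. Since $t|v|^2\le2s^2D$, we obtain
$$s(\gamma-\alpha D)\ge-s\alpha D/2-C/N,$$
which proves ii). ∎

*Proof of Lemma 3.* Let $S_n^0$ consist of the triples of $S_n$ with $\xi,\xi'\in\mathcal X_n$. Let $\mathcal D$ be the image of $\frac1N\sum\operatorname{conv}S_n^0$ under the map $(\bar\xi,\bar\xi',Q)\mapsto(a,Q)$, where $a=\bar\xi-\bar\xi'$. This set is compact and convex, and it contains $(0,0)$.

Apply Lemma 6 with $1-t=\min\{\frac12,\frac r{8R}\}$. Since $|v|\le2(h+|a|)$ and $1/N\le h^2$, there is a constant $C_3$ such that
$$Q+C_3|a|^2\ge-C_3h^2\quad\text{on }\mathcal D.$$
Let $(a_0,Q_0)$ minimize the left side, and put $\mu=-2C_3a_0$. First-order optimality gives, on $\mathcal D$,
$$Q-\langle\mu,a\rangle\ge Q_0+2C_3|a_0|^2\ge C_3(|a_0|^2-h^2).$$
Evaluating at $(0,0)$ shows that $|\mu|\le2C_3h$. Now let $\epsilon_n\ge0$ be the maximum of $\langle g'+\mu-g,\xi-\xi'\rangle$ over $\xi,\xi'\in\mathcal X_n$ and the corresponding subgradients. The same inequality gives $\mathbb E\epsilon_n\le C_3h^2$.

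Fix $n$, and let $y$ be a best response to $(X',\pi+\mu)$. Along the segment $\xi_s=y+s(x_n-y)$, $0\le s\le1$, put
$$F_1(s)=\operatorname{reg}_n(\xi_s;X,\pi),\qquad F_2(s)=\operatorname{reg}_n(\xi_s;X',\pi+\mu).$$
Both functions are convex, nonnegative and $C$-Lipschitz, and $F_2(0)=0$. The definition of $\epsilon_n$, applied with $\xi=\xi_{(1+s)/2}$ and $\xi'=\xi_s$, gives
$$F_2'(s)\le F_1'\Big(\frac{1+s}2\Big)+\frac{2\epsilon_n}{1-s}\quad\text{for almost every }s.$$
Integrate over $[0,1-\eta]$ with $\eta=\min\{h^2,\frac12\}$. This yields
$$F_2(1)\le2F_1(1)+C\eta+2\epsilon_n\log(1/\eta).$$
Averaging over $n$ proves the lemma. ∎

## Appendix B. Proof of Lemma 4

The main partial coloring lemma of [9] states the following. Let $v_j\in\mathbb R^k$ and $\tau_j\ge0$ be finitely many vectors and thresholds with $\sum_je^{-\tau_j^2/16}\le k/16$. For every small $\delta>0$ there is $\chi\in[-1,1]^k$ such that $|\langle\chi,v_j\rangle|\le\tau_j|v_j|$ for all $j$, and $|\chi_n|\ge1-\delta$ for at least $k/2$ indices. By compactness, we may take $\delta=0$ and allow countably many vectors.

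i) The set $S=\{n:0<w_n\le2/s\}$ has at least $s/2$ elements. Apply the result above to the vectors $(w_n\theta_n^j)_{n\in S}$, and to $(w_n)_{n\in S}$ with threshold $0$. After replacing $\chi$ by $-\chi$ if necessary, at least $s/8$ of its entries equal $-1$. Set $w'_n=w_n(1+\chi_n)$ on $S$, and $w_n'=w_n$ elsewhere. The bound follows from $w_n^2\le2w_n/s$ on $S$.

ii) Start from uniform weights and apply i) as long as $s>p$. Use threshold $0$ for a basis of $W$, and threshold $4\sqrt\ell$ for the $2J$ vectors $\theta^j$ and $|\theta^j|$. The hypothesis holds because $\dim W+2\le s/32$.

Fix $j$, and put $b=\|\theta^j\|_\infty$ and $M=\sum w_n|\theta_n^j|$. One step changes both $M$ and $\sum w_n\theta_n^j$ by at most $4\sqrt{2\ell bM/s}$. So it increases $\sqrt M$ by at most $2\sqrt{2\ell b/s}$. The support sizes decrease geometrically, so the sum of $s^{-1/2}$ over all steps is at most $Cp^{-1/2}$. Hence, at every step,
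$$\sqrt M\le(\mathbb E|\theta^j_n|)^{1/2}+C\sqrt{\ell b/p}.$$
Summing the changes of $\sum w_n\theta^j_n$ gives the stated bound. ∎
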